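\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Eany}{E_{\mathrm{any}}}
\newcommand{\Efix}{E_{\mathrm{fix}}}
\newcommand{\Esi}{E_{\mathrm{si}}}
\newcommand{\Eup}{\overline{E}}
\newcommand{\Elo}{\underline{E}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{Exact Anytime Reliability for Streaming Compression with Side Information, and a Sum-Rate Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two encoders observe correlated memoryless sources in real time and describe them over fixed-rate links. The anytime reliability is the best exponent with which the error probability of a single code can decay in the decoding delay. Our main result is a single-letter formula for the anytime reliability when one source is available to the decoder as side information. It holds for every nondegenerate source on an explicit interval of rates above the conditional entropy. Matching bounds on this interval were previously known for symmetric sources. The same formula holds for two encoders near the unbounded edges of the Slepian-Wolf region. We then prove a converse for the sum rate. Near the sum-rate face it is within a factor of four of an achievable exponent. For the doubly symmetric binary source it is exact among encoders that tolerate a change in the correlation. Finally, we show that this converse fails for codes designed for one delay. Such codes can exceed the anytime reliability by an arbitrarily large factor. They also exceed, by an arbitrarily large factor, the moderate deviations constant obtained by Zhou, Tan and Motani.
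\end{abstract}

\section{Introduction}

Cameras and sensors produce correlated data continuously and usually cannot talk to one another. The Slepian-Wolf (SW) theorem~\cite{sw} gives the rates at which such data can be recovered, but it does not say how long the receiver must wait. The basic question of streaming compression is how fast the error probability can fall with the waiting time.

There are two versions of this question. In the \emph{fixed-delay} version, the encoders are built for a known deadline. In the \emph{anytime} version, one pair of encoders must serve all deadlines. The anytime version is the setting of Draper, Chang and Sahai~\cite{dcs}. It is the relevant one when receivers have different deadlines, and it arises in control over noisy links~\cite{sm}.

Zhou, Tan and Motani~\cite{ztm} studied a blockwise fixed-delay model at rates approaching the boundary of the SW region. They showed that, in many cases, a delay of $T$ blocks multiplies the moderate deviations constant by at least $T$. They left the converse open, and observed that the known bounds on the delay exponent are far apart even with uncoded side information. This paper addresses those bounds.

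\subsection{Related Work}

Draper, Chang and Sahai~\cite{dcs} obtained anytime exponents for streaming SW coding by sequential random binning. With side information, their exponent equals the random coding exponent of block codes.

Chang and Sahai~\cite{cs} determined the delay exponent when the side information is absent or is also known to the encoder. The answer is the focusing bound. It is achieved by a variable-length code followed by a queue, an arrangement that goes back to Jelinek~\cite{jelinek}. For side information at the decoder only, they proved an upper bound and showed that it meets the exponent of~\cite{dcs} at low rates for symmetric sources. Their proof feeds the past source symbols to the decoder, as Pinsker~\cite{pinsker} and Sahai~\cite{sahai} did for channels; see also~\cite{ltk}. Our converses use the same device.

Block SW codes whose rate depends on the type of the source were analyzed by Chen \emph{et al.}~\cite{chen} and by Weinberger and Merhav~\cite{wm}. Zhang, Vellambi and Nguyen~\cite{zvn} studied variable-length sequential binning for a single source. Our anytime code combines type-dependent rates, sequential binning and queueing. Our sum-rate converse uses maximal correlation~\cite{wits} together with the Efron-Stein decomposition~\cite{mossel}. Shirani and Pradhan~\cite{sp} used a decomposition of this kind to bound the correlation between the outputs of distributed encoders.

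\subsection{Main Contributions}

First, we determine the anytime reliability with decoder side information on an interval of low rates (Theorem~\ref{thm:si}). The formula is a minimax of two costs. One is the cost of the source creating a backlog at the encoder. The other is the cost of the side information misleading the decoder.

Second, we prove a converse for the sum rate (Theorem~\ref{thm:sum}). Merging the two encoders gives only the focusing bound, which is linear in the distance to the sum-rate face. Our bound is quadratic, which is the right order. We know of no earlier bound of this order.

Third, we show that fixed-delay codes escape this converse (Theorem~\ref{thm:fix}). Two encoders can adapt to the \emph{joint} statistics of the past, although neither observes them.

\subsection{Organization of the Paper}

Section~\ref{sec:model} formulates the problem and states the results. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:md} specializes to the model of~\cite{ztm}. Sections~\ref{sec:pfsi}--\ref{sec:pffix} prove the three theorems, and Section~\ref{sec:conc} lists what remains open. Two corollaries are proved in the Appendix.

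\section{Streaming Slepian-Wolf Coding}\label{sec:model}

\subsection{Notation}

Logarithms are natural. The pairs $Z_t=(X_t,Y_t)$ are i.i.d.\ with law $P$ on a finite set $\calX\times\calY$, and both marginals of $P$ are positive. Optimizations over $Q$ range over laws whose support is contained in that of $P$. We write
\[
D(Q)=D(Q\|P),\qquad D_X(Q)=D(Q_X\|P_X),\qquad D_{Y|X}(Q)=D(Q)-D_X(Q),
\]
and define $D_Y$ like $D_X$. Entropies under $Q$ are written $H_Q(\cdot)$, and $H(Q)=H_Q(X,Y)$. Single-letter entropies of $X$ and $Y$ without a subscript are under $P$. We use the standard estimates of the method of types~\cite{ck}.

The doubly symmetric binary source $\mathrm{DSBS}(p)$, $0<p<1/2$, has $X$ uniform and $Y=X\oplus S$, where $S\sim\mathrm{Bern}(p)$ is independent of $X$. The binary entropy function is $h$, and the R\'enyi entropy of order $\beta$ is $H_\beta$.

\subsection{System Model and Problem Formulation}

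As in~\cite{dcs,ztm}, all terminals share randomness $\omega$ that is independent of the source.

\begin{definition}
A streaming code of rates $(R_X,R_Y)$ consists of two encoders and a family of decoders. By time $u$, the $X$-encoder has emitted $\lfloor uR_X/\log2\rfloor$ bits, which are functions of $(X^u,\omega)$. The $Y$-encoder is defined in the same way. Let $M^u$ denote all bits emitted by time $u$. For each $t\ge1$ and $d\ge0$, a decoder estimates $Z_t$ from $(M^{t+d},\omega)$. The supremum over $t$ of its error probability is denoted by $\epsilon(d)$.
\end{definition}

\begin{definition}
The \emph{anytime reliability} $\Eany(R_X,R_Y)$ is the supremum of the numbers $E$ for which some code and some $K<\infty$ satisfy
\begin{equation}\label{eq:any}
\epsilon(d)\le Ke^{-Ed}\qquad\text{for all }d\ge0 .
\end{equation}
The \emph{fixed-delay reliability} $\Efix(R_X,R_Y)$ is defined in the same way, except that the code may depend on $d$.
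\end{definition}

In the side-information problem there is no $Y$-encoder, and the decoder estimates $X_t$ with the help of $Y^{t+d}$. We denote its anytime reliability at rate $R$ by $\Esi(R)$. Such a decoder can simulate any $Y$-encoder, so
\begin{equation}\label{eq:sim}
\Eany(R_X,R_Y)\le \Esi(R_X)\qquad\text{for every }R_Y .
\end{equation}

\subsection{Preliminaries and an Assumption}

The exponent achieved in~\cite{dcs} with side information is
\[
E_{\mathrm b}(R)=\max_{0\le\rho\le1}\min_Q\big\{D(Q)+\rho\,[R-H_Q(X|Y)]\big\}.
\]
The converse of~\cite[Theorem 3]{cs}, which also covers fixed-delay codes, is the infimum over $\alpha$ and over $Q$ with $H_Q(X|Y)>(1+\alpha)R$ of
\begin{equation}\label{eq:cs}
D_{Y|X}(Q)+\frac{D_X(Q)}{\alpha}\quad(\alpha\le1),\qquad\qquad \frac{D(Q)}{\alpha}\quad(\alpha\ge1).
\end{equation}

We call $P$ \emph{nondegenerate} if $P_{X|Y}(x|y)$ is not a function of $x$ alone on the support of $P$. This implies $H(X|Y)>0$. Define
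\[
R_0=\max_{Q:\,Q_X=P_X}\{H_Q(X|Y)-D(Q)\}.
\]
For a nondegenerate source, $R_0>H(X|Y)$. To see this, let $\chi$ be $-\log P_{X|Y}$ minus its conditional mean given $X$, and put $Q^s=P\cdot(1+s\chi)$. Then $\bbE\chi^2>0$ and, as $s\to0$,
\begin{equation}\label{eq:tilt}
Q^s_X=P_X,\qquad H_{Q^s}(X|Y)=H(X|Y)+s\,\bbE\chi^2+O(s^2),\qquad D(Q^s)=O(s^2).
\end{equation}

\subsection{Anytime Reliability with Side Information}

For $R>H(X|Y)$, define
\begin{align}
\Eup(R)&=\inf_{Q:\,H_Q(X|Y)>R}\ \max\Big\{D_{Y|X}(Q),\ \frac{R\,D_X(Q)}{H_Q(X|Y)-R}\Big\},\label{eq:up}\\
\psi(\rho,E)&=\min_Q\Big\{D_{Y|X}(Q)+\rho\Big[R+\frac RE D_X(Q)-H_Q(X|Y)\Big]\Big\},\nonumber\\
\Elo(R)&=\sup\Big\{E>0:\ \max_{0\le\rho\le1}\psi(\rho,E)\ge E\Big\}.\nonumber
\end{align}

\begin{theorem}[Anytime Reliability]\label{thm:si}
For every source and every $R>H(X|Y)$,
\[
\Elo(R)\le\Esi(R)\le\Eup(R).
\]
If $H(X|Y)<R\le R_0$, then $\Esi(R)=\Eup(R)$.
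\end{theorem}

The proof is in Section~\ref{sec:pfsi}. We make three remarks.
\begin{enumerate}
\item Write $H_Q(X|Y)=(1+\alpha)R$. The objective in \eqref{eq:up} is then the \emph{maximum} of the two terms whose \emph{sum} appears in \eqref{eq:cs}. For constant $Y$, \eqref{eq:up} is the focusing bound. Restricting to $Q_X=P_X$ gives the sphere-packing bound for variable-rate block codes~\cite{chen}.

\item The lower bound improves on $E_{\mathrm b}$. Let $H(X|Y)>0$, let $E=E_{\mathrm b}(R)$, and let $\rho$ attain it. Taking $Q=P$ shows that $\rho R>E$. Moreover,
\[
\psi(\rho,E)=\min_Q\big\{D(Q)+\rho[R-H_Q(X|Y)]+(\rho R/E-1)D_X(Q)\big\}\ge E .
\]
The inequality is strict unless the minimizer in $E_{\mathrm b}$, which is unique, has marginal $P_X$. Outside that case, continuity in $E$ gives $\Elo(R)>E_{\mathrm b}(R)$. The improvement also applies to the fixed-delay problem.

\item The optimal encoder has a simple rule. It spends $R\,(1+D_X(Q)/E)$ nats per symbol on a stretch of data of type $Q_X$. Its backlog is then proportional to the improbability of what it has seen.
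\end{enumerate}

The formula does not require the side information to be uncoded.

\begin{corollary}\label{cor:edge}
Let $P$ be nondegenerate and fix $R_Y>H(Y)$. Then $\Eany(R_X,R_Y)=\Eup(R_X)$ for all $R_X>H(X|Y)$ sufficiently close to $H(X|Y)$.
\end{corollary}

\subsection{A Converse for the Sum Rate}

Let $\mathcal C$ be the set of laws with the same marginals and the same support as $P$. Neither encoder can distinguish these laws from $P$.

\begin{definition}
A pair of encoders \emph{tolerates} $Q'\in\mathcal C$ if the following holds. Suppose the source is i.i.d.\ $P$ up to time $v$ and i.i.d.\ $Q'$ afterwards. Then $Z_t$ can be estimated from $(Z^v,M^{t+d},\omega)$ with an error probability that tends to $0$ as $d\to\infty$, uniformly in $t>v\ge0$.
\end{definition}

Every code satisfying \eqref{eq:any} with $E>0$ tolerates $P$.

\begin{theorem}[Sum-Rate Converse]\label{thm:sum}
Let $R=R_X+R_Y$, and let $Q,Q'\in\mathcal C$ satisfy $H(Q')<R<H(Q)$. If a code satisfies \eqref{eq:any} and tolerates $Q'$, then
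\begin{equation}\label{eq:sum}
E\le D(Q')+D(Q)\,\frac{R-H(Q')}{H(Q)-R}.
\end{equation}
In particular, if $R>H(P)$, then without any assumption on the code,
\[
\Eany(R_X,R_Y)\le\inf_{Q\in\mathcal C:\,H(Q)>R}D(Q)\,\frac{R-H(P)}{H(Q)-R}.
\]
\end{theorem}

The proof is in Section~\ref{sec:pfsum}. To describe the bound near the sum-rate face, let
\[
W=\min_{a(\cdot),\,b(\cdot)}\bbE\big[(-\log P(X,Y)-a(X)-b(Y))^2\big].
\]

\begin{corollary}\label{cor:face}
Let $W>0$. Let $(R_X,R_Y)$ approach a point of the sum-rate face other than its endpoints, with $R_X+R_Y=H(X,Y)+\xi$ and $\xi\downarrow0$. Then
\[
(1-o(1))\frac{\xi^2}{2W}\le\Eany(R_X,R_Y)\le(1+o(1))\frac{2\xi^2}{W}.
\]
\end{corollary}

\subsection{Codes Designed for One Delay}

For $\mathrm{DSBS}(p)$, the noise $S$ is independent of $X$ and of $Y$ separately. Hence $W$ equals the varentropy $V=p(1-p)\log^2\frac{1-p}{p}$.

\begin{theorem}[Gain from a Known Delay]\label{thm:fix}
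For every $\Gamma>0$ there is $p_0>0$ with the following property. For $\mathrm{DSBS}(p)$ with $p\le p_0$, there are $\xi_0>0$ and $K<\infty$ such that, for every $\xi\in(0,\xi_0]$ and every $d$, some code of rates $R_X=R_Y=(H(X,Y)+\xi)/2$ has
\[
\epsilon(d)\le K\exp(-\Gamma d\,\xi^2/V).
\]
\end{theorem}

The proof is in Section~\ref{sec:pffix}. Together with Corollary~\ref{cor:face}, it gives $\Efix\ge(\Gamma/3)\Eany$ for small $\xi$. So the ratio of the two reliabilities is unbounded. By contrast, for the same source with uncoded side information, both equal the block exponent at low rates~\cite{cs}.

\section{Examples}\label{sec:ex}

Both examples use Gallager's exponent for the noise $S$,
\[
e_p(r)=\max_{0\le\rho\le1}\rho\,\big[r-H_{1/(1+\rho)}(S)\big].
\]

\subsection{A Source with a Private Component}

Let $X=(X',X'')$, where $(X',Y)$ is $\mathrm{DSBS}(p)$ and $X''$ is independent of $(X',Y)$. For every $Q$ we have $D_X\ge D_{X'}+D_{X''}$, $D_{Y|X}\ge D_{Y|X'}$ and $H_Q(X|Y)\le H_Q(X'|Y)+H_Q(X'')$. Product laws give equality. Hence, for $\rho R\ge E$,
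\[
\psi(\rho,E)=\rho\big[R-H_{1/(1+\rho)}(S)-H_{1/(1+E/R)}(X'')\big].
\]
Values $\rho<E/R$ cannot give $\psi\ge E$. So for $H(X|Y)<R\le R_0=H_{1/2}(S)+H(X'')$, the reliability $\Esi(R)$ is the unique root of
\[
E=e_p\big(R-H_{1/(1+E/R)}(X'')\big).
\]
In $E_{\mathrm b}$, the component $X''$ is instead charged $H_{1/(1+\rho)}(X'')$. As $R\downarrow H(X|Y)$, the ratio $\Esi/E_{\mathrm b}$ tends to $1+V''/V$, where $V''$ is the varentropy of $X''$. This ratio can be arbitrarily large.

\subsection{Doubly Symmetric Binary Source with Two Encoders}

Put $r=\min\{R_X,R_Y,R_X+R_Y-\log2\}$. Suppose $r=h(q)$ with $p<q\le\sqrt p/(\sqrt p+\sqrt{1-p})$, so that $e_p(r)=D(\mathrm{DSBS}(q))$. We claim that $e_p(r)$ is the exact reliability of anytime codes that tolerate $\mathrm{DSBS}(p')$ for all $p'\in(p,q)$.

Sequential random binning achieves every exponent below $e_p(r)$ for this source~\cite{dcs}. It is also tolerant, because given $Z^v$ its later bits form a fresh random binning code, and $\mathrm{DSBS}(p')$ is strictly within the rates.

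For the converse, take $Q=\mathrm{DSBS}(q')$ with $q'>q$. If $r$ equals $R_X$ or $R_Y$, use \eqref{eq:sim} and \eqref{eq:up}, with the roles of the sources exchanged if needed. Otherwise use \eqref{eq:sum} with $Q'=\mathrm{DSBS}(p')$, and let $p'\uparrow q$. In both cases let $q'\downarrow q$.

\section{Specialization to Blockwise Moderate Deviations}\label{sec:md}

In~\cite{ztm}, symbols arrive in blocks of length $n$, each encoder sends one message per block, and block $k$ is decoded after message $k+T-1$. The rates are $R_X^*+\theta_1\xi_n$ and $R_Y^*+\theta_2\xi_n$, where $\xi_n\to0$ and $n\xi_n^2/\log n\to\infty$. The constant $\nu^*$ is the best value of $\liminf-\log\epsilon_n/(n\xi_n^2)$, where $\epsilon_n$ is the supremum of the block error probabilities. In the interior of the sum-rate face, \cite[Theorem 2]{ztm} gives $\nu^*\ge T(\theta_1+\theta_2)^2/(2V)$ for the DSBS, which is $T$ times the constant of block codes.

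\begin{corollary}
Let $\Gamma$ and $p\le p_0$ be as in Theorem~\ref{thm:fix}. For $R_X^*=R_Y^*=H(X,Y)/2$, $\theta_1=\theta_2>0$ and every $T\ge2$,
\[
\nu^*\ge\Gamma\,\frac{T(\theta_1+\theta_2)^2}{2V}.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:fix} with $\xi=(\theta_1+\theta_2)\xi_n$ and $d=(T-1)n\ge Tn/2$. Send the bits emitted during each block as one message. The union bound over the $n$ symbols of a block changes the exponent by $\log n=o(n\xi_n^2)$.
\end{proof}

Thus the $T$-fold gain of~\cite{ztm} has no matching converse, even up to a universal constant.

\section{Proof of Theorem \ref{thm:si}}\label{sec:pfsi}

We first prove a coding theorem for two encoders, which also yields the lower bounds in Corollaries~\ref{cor:edge} and~\ref{cor:face}. Let $w_X(Q_X)$ and $w_Y(Q_Y)$ be bounded nonnegative functions, and put
\begin{gather*}
w=\max\{w_X,w_Y\},\qquad r_X=R_X(1+w_X),\qquad r_Y=R_Y(1+w_Y),\\
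\gamma(Q)=\min\{r_X-H_Q(X|Y),\ r_Y-H_Q(Y|X),\ r_X+r_Y-H(Q)\}.
\end{gather*}

\begin{proposition}\label{prop:code}
Let $R_X,R_Y,E>0$ and $\rho\in(0,1]$. Suppose that for all $Q$,
\begin{align}
D(Q)&\ge E\,w(Q),\label{eq:A}\\
D(Q)+\rho\gamma(Q)&\ge E\,(1+w(Q)).\label{eq:B}
\end{align}
Then $\Eany(R_X,R_Y)\ge E$.
\end{proposition}

The next three subsections prove this.

\subsection{Encoding and Decoding}

Fix $E'\in(0,E)$. We will take $\eta>0$ small and then $m$ large. Cut the source into frames of $m$ symbols, and let $Q_k$ be the joint type of frame $k$.

At time $km$, the $X$-encoder forms a packet that occupies $\lfloor m(1-\eta)(1+w_X)\rfloor$ time steps, with $w_X$ evaluated at the type of its $k$-th frame. The packet begins with a header of $O(\log m)$ bits that gives this type. The header is followed by a bin index of the whole prefix $X^{km}$, whose length depends only on the type. For large $m$ there is room for an index of at least $m(r_X-C\eta)$ nats, where $C$ depends only on upper bounds for $r_X$ and $r_Y$. The $Y$-encoder does the same. Bin indices are uniform, and independent across encoders, frames and prefixes.

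Each encoder sends its packets in order, as early as possible, and fills unused bits with zeros. Each header determines when the next packet starts, so the receiver can parse both streams. Put $\tau_k=m(1-\eta)(1+w(Q_k))$. By the usual queueing recursion, both packets of frame $k$ are complete by time
\begin{equation}\label{eq:queue}
\max_{1\le s\le k}\Big\{sm+\sum_{i=s}^k\tau_i\Big\}.
\end{equation}

At time $u$, let $c$ be the number of frames for which both packets are complete. The decoder considers all pairs of sequences of $c$ frames that produce these packets. It chooses one that minimizes the sum, over frames, of the empirical joint entropies. Later frames are guessed arbitrarily.

\subsection{Error Events}

Frame $j$ can be wrong at time $u$ in two ways. Either $c<j$, or $c\ge j$ and some competitor with the same packets and no larger score first differs from the truth in a frame $l\le j$.

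Fix the source, which determines $c$. Consider competitors whose components first differ from the truth in frames $l_X$ and $l_Y$, where the value $c+1$ means no difference. Suppose $l=l_X\le l_Y$; the other case is symmetric. In frames $l\le k<l_Y$ the $Y$-components agree. So a competitor with joint types $\tilde Q_k$ has no larger score exactly when
\[
\sum_{l\le k<l_Y}H_{\tilde Q_k}(X|Y)+\sum_{l_Y\le k\le c}H(\tilde Q_k)\ \le\ \sum_{l\le k<l_Y}H_{Q_k}(X|Y)+\sum_{l_Y\le k\le c}H(Q_k).
\]
Call the right side $\Sigma$. There are at most $(m+1)^{|\calX||\calY|(c+1-l)}e^{m\Sigma}$ such competitors. One that has the right headers must also match independent $X$-indices in frames $l,\dots,c$ and independent $Y$-indices in frames $l_Y,\dots,c$.

Put $\gamma_k=\gamma(Q_k)-3C\eta$. For large $m$, the union bound and $\min\{1,x\}\le x^\rho$ show that some such competitor matches with probability at most
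\begin{equation}\label{eq:comp}
\exp\Big\{-\rho m\sum_{k=l}^c\gamma_k\Big\}.
\end{equation}
There are at most $2(c+2-l)$ pairs $(l_X,l_Y)$ with minimum $l$. The event $c<j$ is covered by setting $l=c+1$, which makes \eqref{eq:comp} equal to one.

\subsection{Evaluation of the Error Probability}

Frame $c+1$ is not complete at time $u$. By \eqref{eq:queue}, some $s\le c+1$ has $sm+\sum_{k=s}^{c+1}\tau_k>u$. So the probability that frame $j$ is wrong is at most
\begin{equation}\label{eq:union}
\sum_{l=1}^j\sum_{c\ge l-1}2(c+2-l)\sum_{s=1}^{c+1}\bbE\exp\Big\{E'(sm-u)+E'\sum_{k=s}^{c+1}\tau_k-\rho m\sum_{k=l}^c\gamma_k\Big\}.
\end{equation}
For any function $f$, we have $\bbE e^{mf(Q_k)}\le(m+1)^{|\calX||\calY|}e^{m\sup(f-D)}$. Take $\eta$ so that $3C\eta<E-E'$. Then there is $\delta>0$ such that, for large $m$,
\[
\bbE e^{E'\tau_k}\le e^{m(E'-\delta)},\qquad
\bbE e^{-\rho m\gamma_k}\le e^{-m(E'+\delta)},\qquad
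\bbE e^{E'\tau_k-\rho m\gamma_k}\le e^{-m\delta}.
\]
The first bound uses \eqref{eq:A} and the factor $1-\eta$ in $\tau_k$. The other two use \eqref{eq:B}.

The frames are independent. Each frame in $[s,c+1]$ contributes $e^{mE'}$, each frame in $[l,c]$ contributes $e^{-mE'}$, and each frame in the union contributes $e^{-m\delta}$. So the expectation in \eqref{eq:union} is at most
\[
e^{-E'(u-(l+1)m)}\;e^{-m\delta(c+2-\min\{s,l\})}.
\]
The sums over $s$ and $c$ converge uniformly in $l$, and the sum over $l\le j$ is geometric. Hence \eqref{eq:union} is at most $K'e^{-E'(u-jm)}$, with $K'$ independent of $u$ and $j$. This gives \eqref{eq:any} with exponent $E'$, and proves Proposition~\ref{prop:code}.

\subsection{The Lower Bound}

Let $\psi(\rho,E)\ge E>0$. Then $\rho>0$, since $\psi(0,E)=0$. Take $R_X=R$, $w_X=D_X/E$, $w_Y=0$ and $R_Y=\log|\calY|+\max r_X$. Then $\gamma(Q)=r_X-H_Q(X|Y)$. Condition \eqref{eq:A} reads $D\ge D_X$, and condition \eqref{eq:B} is $\psi(\rho,E)\ge E$. Proposition~\ref{prop:code} and \eqref{eq:sim} give $\Esi(R)\ge\Elo(R)$.

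\subsection{The Upper Bound}

We use the following change of measure here and in Section~\ref{sec:pfsum}.

\begin{lemma}\label{lem:com}
Fix finitely many laws supported within the support of $P$. Let $\mu$ be a product law on $Z^u$ in which at most $N$ factors are taken from these laws and the rest equal $P$. Then for every event $\mathcal E$, possibly involving $\omega$, and every $x>0$,
\[
\mu(\mathcal E)\le CN/x^2+e^{D(\mu\|P^u)+x}P^u(\mathcal E),
\]
where $C$ depends only on the fixed laws.
\end{lemma}
\begin{proof}
Under $\mu$, the log-likelihood ratio has mean $D(\mu\|P^u)$ and variance at most $CN$. Split $\mathcal E$ according to whether the ratio exceeds its mean by more than $x$, and apply Chebyshev's inequality.
\end{proof}

Suppose a code satisfies \eqref{eq:any} with $E>\Eup(R)$. Then there are $Q$ and $\alpha>0$ with
\[
D_{Y|X}(Q)<E,\qquad D_X(Q)<\alpha E,\qquad (1+\alpha)R<H_Q(X|Y).
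\]
Let $u=\lceil(1+\alpha)N\rceil$. Under the law $\mu$, the first $N$ symbols have law $Q$ and the rest have law $P$. For $t\le N$, obtain $\mu_t$ from $\mu$ by changing the law of the first $t-1$ symbols to $Q_X\times P_{Y|X}$. Then
\[
D(\mu_t\|P^u)=ND_X(Q)+(N-t+1)D_{Y|X}(Q)\le E(u-t)+E-N\big(\alpha E-D_X(Q)\big).
\]
Under $P$, the estimate of $X_t$ at time $u$ is wrong with probability at most $Ke^{-E(u-t)}$. Apply Lemma~\ref{lem:com} with $x=N(\alpha E-D_X(Q))/2$. Under $\mu_t$, the error probability then tends to zero, uniformly in $t\le N$.

The triple $(X^u,Y_t^u,\omega)$ has the same law under $\mu$ and $\mu_t$. So under $\mu$, a decoder that knows $X^{t-1}$ can draw a new $Y^{t-1}$ from $P_{Y|X}$ and attain the same error probability. By Fano's inequality, $H(X_t|X^{t-1},Y^u,M^u,\omega)=o(1)$ under $\mu$, uniformly in $t\le N$. Summing over $t$,
\[
NH_Q(X|Y)=H(X^N|Y^u,\omega)\le uR+o(N).
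\]
This contradicts $(1+\alpha)R<H_Q(X|Y)$.

\subsection{Equality of the Bounds}\label{sec:match}

Let $R\le R_0$ and $0<E<\Eup(R)$. We show that $\max_{0\le\rho\le1}\psi(\rho,E)\ge E$. Put
\[
g(Q)=R+(R/E)D_X(Q)-H_Q(X|Y).
\]
No $Q$ has both $g(Q)<0$ and $D_{Y|X}(Q)<E$, since that would give $\Eup(R)<E$.

The functions $g$ and $D_{Y|X}$ are continuous and convex in $Q$. By the minimax theorem,
\[
\max_{0\le\rho\le1}\psi(\rho,E)=\min_Q\big\{D_{Y|X}(Q)+\max\{g(Q),0\}\big\}.
\]
Suppose the right side is less than $E$ and is attained at $Q_1$. Then $g(Q_1)\ge0$ and $D_{Y|X}(Q_1)+g(Q_1)<E$.

Let $Q_0$ attain $R_0$. Then $D_{Y|X}(Q_0)+g(Q_0)=R-R_0\le0$. Also $g(Q_0)<0$, since otherwise $Q_0=P$, whereas $g(P)>0$. By convexity, $D_{Y|X}+g<E$ on the whole segment from $Q_1$ to $Q_0$.

At the last point of the segment where $g\ge0$, we have $g=0$ and so $D_{Y|X}<E$. Just beyond that point, $g<0$ and $D_{Y|X}<E$, which is impossible. Hence $\Elo(R)\ge\Eup(R)$, and Theorem~\ref{thm:si} is proved.

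\section{Proof of Theorem \ref{thm:sum}}\label{sec:pfsum}

\subsection{Basic Idea}

With side information, the decoder could redraw the past $Y$'s because no encoder had seen them. With two encoders this is impossible, and the pair of messages may depend on the joint statistics of the past. The code of Theorem~\ref{thm:fix} exploits exactly this dependence.

An anytime code, however, must already work fairly well at one fixed small delay. That behavior is governed by two states from finite sets, one for each encoder. We show that such a pair of states cannot be sensitive to the coupling of the past at many time scales at once. We then perturb the source at a scale to which it is insensitive.

\subsection{Influence of the Past}

Fix a delay $d$. Let $F_t$ be the map that sends $x_t^{t+d}$ to the bits emitted by the $X$-encoder at times $t,\dots,t+d$. It is determined by $(X^{t-1},\omega)$ and lies in a finite set $\mathcal F$ that does not depend on $t$. Define $G_t\in\mathcal G$ in the same way for the $Y$-encoder.

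For i.i.d.\ symbols $Z_0^d$ of law $Q'$, put
\[
\varphi(F,G)=H\big(Z_0\,\big|\,F(X_0^d),G(Y_0^d)\big)\in[0,\Lambda],\qquad \Lambda=\log(|\calX||\calY|).
\]
For any product law whose factors $t,\dots,t+d$ equal $Q'$,
\begin{equation}\label{eq:local}
H(Z_t|Z^{t-1},M^{t+d},\omega)=\bbE\varphi(F_t,G_t).
\end{equation}

\begin{lemma}\label{lem:inf}
There are a constant $C_d$ and numbers $I_t(B)\ge0$, for $B\subseteq\{1,\dots,t-1\}$, with two properties.
\begin{enumerate}
\item If $\mu$ and $\nu$ are product laws with factors in $\{P,Q,Q'\}$ that agree outside $B$, then $|\bbE_\mu\varphi(F_t,G_t)-\bbE_\nu\varphi(F_t,G_t)|\le I_t(B)$.
\item For disjoint sets $B_1,B_2,\dots$, we have $\sum_iI_t(B_i)\le C_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
View the support of $P$ as a bipartite graph. Condition on $\omega$ and on the connected component containing each $Z_j$, $j<t$. These variables have the same law under $\mu$ and $\nu$. After conditioning, the pairs $Z_j$ are independent, and their marginals do not depend on the choice among $P,Q,Q'$. A finite law with connected support has maximal correlation less than one~\cite{wits}. So all pairs have maximal correlation at most some $\varrho<1$ that depends only on $P,Q,Q'$.

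For $(F,G)\in\mathcal F\times\mathcal G$, take the Efron-Stein decompositions
\[
1\{F_t=F\}=\sum_Af_A,\qquad 1\{G_t=G\}=\sum_Ag_A .
\]
Here $A$ ranges over subsets of $\{1,\dots,t-1\}$. The term $f_A$ depends only on $(X_j)_{j\in A}$ and has mean zero in each of these variables, and likewise for $g_A$. The decompositions depend only on the marginals.

Conditional expectation given the $X$'s is a tensor product of single-letter operators. Each fixes the constants and maps mean-zero functions to mean-zero functions, with norm at most $\varrho$. Therefore, as in~\cite{mossel},
\[
\bbE[f_Ag_{A'}]=0\quad(A\ne A'),\qquad |\bbE[f_Ag_A]|\le\varrho^{|A|}\|f_A\|_2\|g_A\|_2 .
\]
Moreover, $\bbE[f_Ag_A]$ depends only on the factors indexed by $A$. So the first property holds with
\[
I_t(B)=2\Lambda\ \bbE\sum_{F,G}\ \sum_{A:\,A\cap B\ne\emptyset}\varrho^{|A|}\|f_A\|_2\|g_A\|_2 ,
\]
where the outer expectation is over the conditioning variables.

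A set $A$ meets at most $|A|$ of the sets $B_i$, and $|A|\varrho^{|A|}\le1/(1-\varrho)$. By the Cauchy-Schwarz inequality, $\sum_A\|f_A\|_2\|g_A\|_2\le1$. The second property follows with $C_d=2\Lambda|\mathcal F||\mathcal G|/(1-\varrho)$.
\end{proof}

\subsection{The Auxiliary Source}

Suppose \eqref{eq:sum} fails. Then there is a rational $a>0$ with
\[
aD(Q)+D(Q')<E,\qquad \sigma:=a\,(H(Q)-R)-(R-H(Q'))>0 .
\]
Let $N=an$ be an integer, let $v\ge N$, and put $u=v+n$. Under the law $\mu$, the symbols have law $P$ up to time $v-N$, law $Q$ at times in $(v-N,v]$, and law $Q'$ afterwards. Put $h_t=H(Z_t|Z^{t-1},M^u,\omega)$ under $\mu$.

Counting the bits emitted after time $v-N$ gives
\[
(N+n)R+2\log2\ \ge\ I(Z_{v-N+1}^u;M^u|Z^{v-N},\omega)\ =\ NH(Q)+nH(Q')-\sum_{t=v-N+1}^uh_t .
\]
Hence
\begin{equation}\label{eq:deficit}
\sum_{t=v-N+1}^uh_t\ge\sigma n-2\log2 .
\end{equation}

At time $u$, each symbol $t\le v$ has a delay of at least $n$. The first $u$ symbols have divergence $n(aD(Q)+D(Q'))$ from $P^u$. By \eqref{eq:any}, Lemma~\ref{lem:com} and Fano's inequality,
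\begin{equation}\label{eq:run}
\sum_{t=v-N+1}^vh_t=o(n)\qquad\text{uniformly in }v .
\end{equation}

\subsection{Choice of the Time Scale}

Fix $0<\varepsilon<\min\{1,\sigma/(\Lambda+2)\}$. Let $\nu_v$ be the law that switches from $P$ to $Q'$ after time $v$. By tolerance, Fano's inequality and \eqref{eq:local}, we can fix $d$ so that $\bbE_{\nu_v}\varphi(F_t,G_t)\le\varepsilon$ for all $t>v\ge0$. Put
\[
B_{t,n}=\{j\ge1:\ \varepsilon n<t-j\le(1+a)n\}.
\]
For $v+\varepsilon n<t\le u-d$, the laws $\mu$ and $\nu_v$ agree outside $B_{t,n}$. So \eqref{eq:local} and Lemma~\ref{lem:inf} give $h_t\le\varepsilon+I_t(B_{t,n})$. Bounding the remaining terms by $\Lambda$,
\begin{equation}\label{eq:tail}
\sum_{t=v+1}^uh_t\le\Lambda(\varepsilon n+d)+\varepsilon n+\sum_{t=v+1}^{v+n}I_t(B_{t,n}).
\end{equation}

Take $k\ge C_d/\varepsilon$ lengths $n_1<\dots<n_k$ such that each $an_i$ is an integer and $\varepsilon n_{i+1}\ge(1+a)n_i$. They can be arbitrarily large. For each $t$ the sets $B_{t,n_i}$ are disjoint, so $\sum_iI_t(B_{t,n_i})\le C_d$.

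Let $T_0\ge an_k$ be a common multiple of these lengths. For some $n=n_i$, the average of $I_t(B_{t,n})$ over $t\in(T_0,2T_0]$ is at most $\varepsilon$. Split this range into intervals $(v,v+n]$. On one of them, the last sum in \eqref{eq:tail} is at most $\varepsilon n$.

For this $v$, inequalities \eqref{eq:deficit}--\eqref{eq:tail} give $\sigma n\le(\Lambda+2)\varepsilon n+o(n)$. This is false when $n_1$ is large, which proves Theorem~\ref{thm:sum}.

\section{Proof of Theorem \ref{thm:fix}}\label{sec:pffix}

\subsection{Basic Idea}

Each encoder describes some of its new symbols early and postpones others, and it chooses which from parities of its own past. If the two parities disagree, both encoders pick the same position, and the early symbols are dependent. If they agree, the encoders pick different positions, and the early symbols are independent.

A noisy past therefore lowers the entropy of the early data, which leaves more room for describing that past. The effect is that of a shared buffer. This way of controlling what a third party learns is similar in spirit to conditional disclosure of secrets~\cite{gikm}.

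\subsection{Encoding}

Write $H=H(X,Y)=\log2+h(p)$ and $S_i=X_i\oplus Y_i$. Set
\[
L=\max\{2,\lceil1280\,\Gamma\rceil\},\quad \lambda=\log\frac{1-p}p,\quad \kappa=\log2-h(p),\quad b=\lfloor\lambda/\kappa\rfloor,\quad g=\lceil p^{-1/2}\rceil .
\]
Then $0\le\lambda-b\kappa<1$. As $p\to0$, we have $gp\to0$, $b/g\to0$ and $\lambda\to\infty$. Below, $p$ is small in terms of $L$, and $\xi$ is small in terms of $p$ and $L$. We may assume that $d\xi$ exceeds any given constant depending on $p$ and $L$, since otherwise the theorem holds by taking $K$ large.

Time is cut into epochs, which are coded independently. An epoch has $L$ segments. Each segment has $n=gJ$ \emph{main} positions, arranged in $J$ groups of size $g$. It also has $m=2bLJ$ \emph{auxiliary} positions, arranged in pairs. In every segment, $b$ pairs are assigned to each of the $LJ$ groups of the epoch. Put $\ell=n+m$, and let $J$ be the largest integer with $5\ell\le d$. Then $\ell\ge d/10$, and $m/\ell\to0$ as $p\to0$.

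For a group, let $\alpha$ and $\beta$ be the parities of its $X$'s and of its $Y$'s. Let $\wt$ be the number of ones among its $S_i$, and let $\pi=\alpha\oplus\beta$, which is the parity of $\wt$.

Consider a pair $(i_0,i_1)$ in segment $k<L$. If its group lies in a segment up to $k$, use that group's $\alpha$ and $\beta$. Otherwise use $\alpha=\beta=0$. The \emph{early} bits of the pair are $X_{i_\alpha}$ and $Y_{i_{1-\beta}}$, and its other two bits are \emph{late}. If $\alpha\ne\beta$, the two early bits come from the same position, which we call \emph{exposed}. In segment $L$, all bits are early.

In round $k$, the payload $A_k$ of the $X$-encoder consists of its main and early bits of segment $k$ and its late bits of segment $k-1$. The payload $B_k$ of the $Y$-encoder is defined in the same way. Put $U_k=(A_k,B_k)$. Then $U^k$ determines segments $1,\dots,k-1$, and $U^L$ determines the whole epoch. Define
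\[
\imath_k=-\log\Pr(U_k|U^{k-1}),\qquad x_k=\ell\xi/2\quad(k<L),\qquad x_L=L\ell\xi/2 .
\]
Each encoder sends an independent uniform bin index of its payload, of $\lceil(\bbE\imath_k+x_k)/(2\log2)\rceil$ bits.

\subsection{Fluctuation of the Information Density}

A position whose two bits are both revealed contributes $H+\lambda(S_i-p)$ to $-\log\Pr(U^k)$. The early bits of a pair contribute $2\log2$ if no position is exposed. They contribute $2\log2-\kappa+\lambda(S_i-p)$ if position $i$ is exposed. So for $k<L$,
\[
-\log\Pr(U^k)=\mathrm{const}+\lambda\sum_i(S_i-p)-b\kappa\sum_{\text{groups in segments}\le k}\pi ,
\]
where $i$ runs over the earlier segments and over the main and exposed positions of segment $k$. For $k=L$, the index $i$ runs over the whole epoch and the last sum is absent. Taking differences,
\[
\imath_k=\mathrm{const}+\lambda\sum_{i\in\mathcal A_k}(S_i-p)+
\begin{cases}
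\displaystyle\sum_{\text{groups in segment }k}(\lambda\,\wt-b\kappa\pi),&k<L,\\[3ex]
\displaystyle\sum_{\text{groups in segment }L}\lambda\,\wt+\sum_{\text{earlier groups}}b\kappa\pi,&k=L.
\end{cases}
\]
Here $\mathcal A_k$ is a set of at most $2m$ auxiliary positions that is determined by the main symbols. Given the main symbols, the sum over $\mathcal A_k$ has independent centered terms, each of variance $V$.

The groups are independent. Since $(\wt-\pi)^2\le2\,\wt\,(\wt-1)$ and $\bbE\pi\le gp$,
\[
\bbE(\lambda\,\wt-b\kappa\pi)^2\le2\lambda^2\bbE(\wt-\pi)^2+2\bbE\pi\le4\lambda^2(gp)^2+2gp .
\]
As $p\to0$, this is $o(gV)$. Also $\mathrm{Var}(\lambda\,\wt)=gV$ and $\mathrm{Var}(b\kappa\pi)\le gV/(1-p)$. So for small $p$, the variances of the terms in $\imath_k$ add up to at most
\[
\sigma_k^2=\ell V/L\quad(k<L),\qquad\sigma_L^2=2L\ell V .
\]

All terms are bounded, and they have finitely many distinct laws. Hence there is $s_0>0$, depending on $p$, such that $\log\bbE e^{s(\imath_k-\bbE\imath_k)}\le s^2\sigma_k^2$ for $0\le s\le s_0$. For small $\xi$ we may take $s=x_k/(4\sigma_k^2)$ in the Chernoff bound. For every $k$, this gives
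\begin{equation}\label{eq:chern}
\Pr(\imath_k>\bbE\imath_k+x_k/2)\le\exp\Big(-\frac{x_k^2}{16\sigma_k^2}\Big)\le\exp\Big(-\frac{L\ell\xi^2}{128V}\Big).
\end{equation}

\subsection{Decoding and Error Probability}

The main symbols of segment $k$ are independent of $U^{k-1}$, and each payload has at most $3m/2$ other bits. Thus
\begin{equation}\label{eq:means}
nH\le\bbE\imath_k\le nH+3m\log2,\qquad\sum_{k=1}^L\bbE\imath_k=L\ell H .
\end{equation}
Given its estimate of $U^{k-1}$, the decoder looks for a unique pair of payloads in the two bins that passes two tests:
\[
\imath_k\le\bbE\imath_k+x_k/2,\qquad \sum_{\text{main }i}-\log P_S(S_i)\le\ell/8 .
\]
Suppose the earlier rounds were decoded correctly. There are four ways to fail.
\begin{enumerate}
\item The true pair fails the first test. This is bounded by \eqref{eq:chern}.
\item The true pair fails the second test. Since $h(p)<1/8$, this has probability at most $e^{-c\ell}$ for some $c=c(p)>0$.
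\item A pair that differs in both payloads passes the tests and lies in both bins. At most $e^{\bbE\imath_k+x_k/2}$ pairs pass the first test, so this has probability at most $e^{-x_k/2}$.
\item A pair that differs in exactly one payload passes the tests and lies in both bins. By the second test, there are at most $e^{\ell/8}2^{2m}$ candidates for each of the two payloads. By \eqref{eq:means}, each bin index has at least $\ell/4$ nats. So this has probability at most $2e^{-\ell/16}$.
\end{enumerate}
For small $\xi$, the bound \eqref{eq:chern} dominates the others. The epoch is therefore in error with probability at most
\[
5L\exp\Big(-\frac{L\ell\xi^2}{128V}\Big)\le5L\exp(-\Gamma d\xi^2/V).
\]

\subsection{Delay}

Each link has rate $(H+\xi)/2$, so round $k$ takes $\tau_k=(\bbE\imath_k+x_k)/(H+\xi)+O(1)$ time steps. By \eqref{eq:means}, $|\tau_k-\ell|\le\ell/L$ for small $p$ and $\xi$. Also $\sum_kx_k=L\ell\xi-\ell\xi/2$. Since $\ell\xi$ exceeds a large constant, it follows that $\sum_k\tau_k\le L\ell$.

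Measure time from the start of the epoch, and send the rounds back to back from time $2\ell$. Round $k$ starts no earlier than $k\ell$, when its data are available, and it ends by $(k+3)\ell$. The last round ends by $(L+2)\ell$, when the transmission for the next epoch begins. Segment $k$ is recovered after round $\min\{k+1,L\}$, so every symbol is decoded with delay at most $5\ell\le d$. This proves Theorem~\ref{thm:fix}.

\section{Conclusion}\label{sec:conc}

We determined the anytime reliability with decoder side information for $H(X|Y)<R\le R_0$, and for two encoders near the unbounded edges of the SW region. On the sum-rate face we found its order when $W>0$, and we showed that a known delay can raise the reliability by an arbitrarily large factor.

Three questions remain open. At high rates our two bounds with side information need not meet, as is also the case for block codes. The factor of four in Corollary~\ref{cor:face} is not closed for unrestricted anytime codes. Finally, the fixed-delay reliability is not determined in general. On the sum-rate face we do not know whether, for a fixed source with $W>0$, it is quadratic in the distance to the face.

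\appendix

\subsection{Proof of Corollary \ref{cor:edge}}

The upper bound follows from \eqref{eq:sim} and Theorem~\ref{thm:si}. For the lower bound, let $R=R_X\le R_0$ and $0<E<\Eup(R)$. By Section~\ref{sec:match}, some $\rho\in(0,1]$ has $\psi(\rho,E)\ge E$. Testing this with $P$, and with $Q^s$ from \eqref{eq:tilt}, gives
\[
E\le\rho\,(R-H(X|Y)),\qquad \rho\le\frac{D(Q^s)}{H_{Q^s}(X|Y)-R},
\]
the latter whenever its denominator is positive. Letting $R\downarrow H(X|Y)$ and then $s\downarrow0$ shows that $\rho$ and $E$ tend to zero, uniformly over their choice.

Put $c=(R_Y-H(Y))/2$, and assume $R-H(X|Y)\le c$. Apply Proposition~\ref{prop:code} with $w_Y=0$ and $w_X=\min\{D_X/E,(\log|\calX|)/R\}$. Condition \eqref{eq:A} is clear.

To check \eqref{eq:B}, first let $H_Q(Y)\le H(Y)+c$, and take the three terms of $\gamma$ in turn.
\begin{itemize}
\item If $w_X=D_X/E$, the first term satisfies \eqref{eq:B} because $\psi(\rho,E)\ge E$. Otherwise it is at least $R$, and $\rho R\ge E$ together with \eqref{eq:A} suffices.
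\item The second term is at least $c$, and $\rho c\ge E$ together with \eqref{eq:A} suffices.
\item The third term is at least the first, because $R_Y\ge H_Q(Y)$.
\end{itemize}
For all other $Q$, the divergence $D(Q)$ is at least a positive constant. Since $w$ is bounded above and $\gamma$ is bounded below, uniformly in $R$, condition \eqref{eq:B} holds once $\rho$ and $E$ are small.

\subsection{Proof of Corollary \ref{cor:face}}

Write $-\log P(x,y)=a(x)+b(y)+\chi(x,y)$, where $a$ and $b$ attain $W$. Then $\chi$ has conditional mean zero given $X$ and given $Y$, and $\bbE\chi^2=W$.

For the upper bound, let $Q=P\cdot(1+s\chi)$ with $s=2\xi/W$. For small $\xi$, this law is in $\mathcal C$. It satisfies $D(Q)=2\xi^2/W+O(\xi^3)$ and $H(Q)=H(P)+2\xi-D(Q)$. Now apply Theorem~\ref{thm:sum} with $Q'=P$.

For the lower bound, fix $\varepsilon\in(0,1)$ and apply Proposition~\ref{prop:code} with
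\[
w_X=\xi^{-3/2}D_X,\qquad w_Y=\xi^{-3/2}D_Y,\qquad\rho=\xi/W,\qquad E=(1-\varepsilon)\frac{\xi^2}{2W}.
\]
Put $\zeta=1-E\xi^{-3/2}$, so that $\zeta\to1$. Then $D-Ew\ge\zeta D$. This gives \eqref{eq:A}, and it reduces \eqref{eq:B} to $\zeta D+\rho\gamma\ge E$. Below, $c$ and $C$ are positive constants independent of $Q$ and $\xi$.

By Pinsker's inequality, $H_Q(X|Y)\le\bbE_Q[-\log P_{X|Y}]\le H(X|Y)+C\sqrt{D(Q)}$, and similarly for $H_Q(Y|X)$. The limit point is not an endpoint of the face, so the first two terms of $\gamma$ are at least $c-C\sqrt D$. For these terms,
\[
\zeta D+\rho(c-C\sqrt D)\ge\rho c-O(\rho^2)\ge E .
\]
For the third term, $H(Q)\le\bbE_Q[-\log P]\le H(P)+C(\sqrt{D_X}+\sqrt{D_Y})+\bbE_Q\chi$. Completing the squares in $\sqrt{D_X}$ and $\sqrt{D_Y}$ gives
\[
r_X+r_Y-H(Q)\ge\xi-O(\xi^{3/2})-\bbE_Q\chi .
\]
Finally, the variational formula for the divergence gives
\[
\zeta D(Q)-\rho\,\bbE_Q\chi\ge-\zeta\log\bbE_Pe^{\rho\chi/\zeta}=-(1+o(1))\rho^2W/2 .
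\]
So the third term yields at least $(1-o(1))\xi^2/(2W)$, which exceeds $E$ for small $\xi$.

\end{document}
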